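# Arbitrary dynamics of bistable fronts for gradient reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study front-like solutions of
$$u_t=Au_{xx}-\nabla V(u),\qquad x\in\mathbb R,\ t>0,\ u(x,t)\in\mathbb R^N,$$
where $A$ is a positive diagonal matrix and $V$ is a double-well potential. Convergence to travelling fronts is known when the system has a comparison principle, and for generic $V$ when $A$ is a multiple of the identity. We show that the second result fails for every other $A$, on an open set of potentials and already for $N=2$. In fact $V$ can be chosen so that *every* front-like solution converges to a finite-dimensional family of fronts, whose internal amplitudes follow a prescribed vector field of any dimension, up to an arbitrarily small $C^1$ error. Thus the only travelling front may be unstable, fronts may pulsate or move chaotically, and a mean speed need not exist.

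## 1 Introduction

We consider the long-time behaviour of solutions of
$$u_t=Au_{xx}-\nabla V(u),\qquad x\in\mathbb R,\ t>0,\ u(x,t)\in\mathbb R^N, \tag{1}$$
$$u(x,0)=\phi(x),\qquad x\in\mathbb R, \tag{2}$$
where $N\ge2$ and

**(a)** $A$ is positive-definite and diagonal, and is not a multiple of the identity.

Our potentials $V\in C^\infty(\mathbb R^N)$ will have the following properties.

**(V1)** $\liminf_{|u|\to\infty}u\cdot\nabla V(u)/|u|^2>0$.

**(V2)** $V$ has exactly three critical points, all nondegenerate: two minima $E^-\le E^+$ and a saddle.

**(TW)** System (1) has a monotone travelling front $w(x-t)$ with $w(\pm\infty)=E^\pm$.

We call $\phi\in BUC^1$ *front-like* if its values lie in a fixed small neighbourhood of the box $[E^-,E^+]$, and in a fixed small neighbourhood of $E^\pm$ when $\pm x$ is large. The neighbourhoods are specified in the Appendix.

Fife and McLeod [6] proved that front-like solutions of the scalar bistable equation converge to the travelling front. They used both the comparison principle and an energy that decreases in the moving frame, and each tool has since been carried over to systems.

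For cooperative systems, global stability is established in [18] and [14], and by Crooks [4] in the presence of convection. The diffusion coefficients are arbitrary in these results. For gradient systems with $A=aI$, the functional $\int e^{cx/a}\{\frac a2|u_x|^2+V(u)-V(E^+)\}\,dx$ decreases in the frame of speed $c$ (see [10], [7]). Risler [12], [13] used it to prove convergence to stacked travelling fronts and standing profiles, under hypotheses on $V$ that are generic [9].

This leaves the question of whether gradient structure suffices when the diffusion coefficients differ. The weighted functional is then unavailable. However, energy is still dissipated in the frame at rest, and the linearisation at any steady state is self-adjoint. To our knowledge the question has been open. We answer it negatively for every $A$ satisfying (a).

Let $m\ge1$ and $R>0$, and let $P_1,\dots,P_m,S$ be real polynomials on $\mathbb R^m$ such that

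**(P)** $S(0)=0$, and $P_j(\rho)\le-1$ whenever $\rho\ge0$ and $\rho_1+\dots+\rho_m\ge R^2$.

We will construct $V$, and profiles $U_z$ indexed by $z\in\mathbb C^m$ with $|z|\le R$, such that $U_{z(t)}(x-\xi(t))$ solves (1) whenever
$$\dot z_j=i\omega_jz_j+\varepsilon\{z_jP_j(\rho)+r_j(z)\},\qquad \dot\xi=1+\varepsilon'\{S(\rho)+r_0(z)\},\qquad \rho_j=|z_j|^2 . \tag{3}$$
The remainders $r_j$ are as small in $C^1$ as we wish. Our main result, Theorem 5.3, states that every front-like solution converges exponentially to one of these solutions.

In the variables $a_j=\log|z_j|$, the principal part of (3) is $\dot a=\varepsilon X(a)$, with $X_j(a)=P_j(e^{2a_1},\dots,e^{2a_m})$. Such fields are $C^1$-dense on any compact set: apply Weierstrass' theorem, then subtract a high power of $4\sum\rho_l/R^2$, with $R$ large, to secure (P). Particular choices give an unstable unique travelling front together with a stable pulsating one (Corollary 5.4), and chaotic fronts and fronts without a mean speed (Corollary 5.5). For $N=2$ these systems satisfy every hypothesis of [4] except cooperativity. The potentials are specially constructed, and the oscillations are small.

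The strategy of realising vector fields on centre manifolds comes from Poláčik [11] and Dancer and Poláčik [5]. Fronts with complicated dynamics were found by Vakulenko and Volpert [17] and by Chirilus-Bruckner, van Heijster and Rademacher [2]. Those systems are not of gradient type, more components are used to obtain richer dynamics, and the description is local.

Section 2 constructs a front whose linearisation has $m$ pairs of imaginary eigenvalues. The mechanism is that the two components carry different weights $e^{x/A_i}$, so a symmetric coupling can act with independent strengths in the two directions. Section 3 defines $V$, and Section 4 derives (3). Section 5 treats general initial data, using the theorem of Crooks. Known results that we need are stated in the Appendix.

Throughout, vector inequalities are componentwise and $\|\cdot\|$ is the supremum norm. Until the proof of Theorem 5.3 we take $N=2$ and $A_1<A_2$.

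## 2 Properties of $\mathcal L$

We choose the front and its linearisation first, and the potential afterwards. Put $\gamma=3/(4A_1)$. Fix a unit vector $e=(e_1,e_2)>0$ with $e_2$ so small that $\bar A:=e\cdot Ae<1/\gamma$. Write $e^\perp=(-e_2,e_1)$ and $v^\perp=e^\perp\cdot v$.

Let $p>0$ be smooth, with $q=p'/p$ equal to $1$ near $-\infty$ and to $-2/A_1$ near $+\infty$. Set
$$W(x)=\int_{-\infty}^xp,\qquad w=We,\qquad E^-=0,\qquad E^+=W(\infty)e .$$
Let $\mathcal B$ be the set of smooth functions that equal a non-negative constant near each of $\pm\infty$. For $b\in\mathcal B$ define
$$H_b=\operatorname{diag}\Big(\frac{A_ip''+p'}{p}\Big)+b\,e^\perp\otimes e^\perp,\qquad \mathcal L_bv=Av''+v'-H_bv . \tag{4}$$
Then $H_b$ is symmetric, $H_b(\pm\infty)$ is positive-definite, and $\mathcal L_bw'=0$. The operator $\mathcal L_b$ is sectorial in $BUC$, with essential spectrum in the open left half-plane.

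Call $b$ *stable* if $0$ is an algebraically simple eigenvalue of $\mathcal L_b$ and the rest of the spectrum lies in the open left half-plane. This is an open condition in the supremum norm. By Theorem A.1, every non-negative $b\not\equiv0$ is stable. Let $\mathcal S$ be the set of those $b$ that can be joined to such a function by a polygonal path of stable elements of $\mathcal B$.

With $v_i=e_iph_i$ and $i'=3-i$, the equation $\mathcal L_bv=\lambda v$ becomes
$$\frac{A_i}{\pi_i}(\pi_ih_i')'+e_{i'}^2\,b\,(h_{i'}-h_i)=\lambda h_i,\qquad \pi_i=e^{x/A_i}p^2 . \tag{5}$$

A *piece* is a pair $(q,b)$ in which $b$ has compact support and $q$ equals one of $1,-\gamma,-2/A_1$ near each of $\pm\infty$. It determines $p$ up to a factor, and hence determines (5). In $L^2(\pi_1)\oplus L^2(\pi_2)$, the left side of (5) is a non-positive self-adjoint operator plus a bounded coupling.

Where $q$ is one of these constants and $b=0$, the solutions of (5) are exponentials. Their exponents $k_i^\pm(\lambda)$ solve
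$$A_ik^2+(1+2A_iq)k=\lambda .$$
On $\Omega=\{\operatorname{Re}\lambda\ge-c_0\}$, with $c_0>0$ small, they are analytic and $\operatorname{Re}k_i^+>\operatorname{Re}k_i^-$. For $q=-\gamma$ we have $k_i^-(0)=0$ and $k_i^+(0)=k_i:=2\gamma-1/A_i$, and
$$0<k_1<k_2,\qquad \operatorname{Re}k_i^+(\lambda)>\operatorname{Re}k_j^-(\lambda)\quad\text{for all }i,j\text{ and }\lambda\in\Omega. \tag{6}$$

The *Evans function* of a piece is the Wronskian of the two solutions given by $k_i^+$ near $-\infty$ and the two given by $k_i^-$ near $+\infty$. Its zeros in $\Omega$ are the eigenvalues of (5) in $L^2(\pi_1)\oplus L^2(\pi_2)$, with algebraic multiplicity [1], [15]. When $q(-\infty)=1$ and $q(+\infty)=-2/A_1$, they are also the eigenvalues of $\mathcal L_b$.

We use three kinds of piece. In the *head*, $q$ decreases from $1$ to $-\gamma$ on $[-1,0]$, and $b=b_0$ is a small positive multiple of a non-negative bump supported in $[0,1]$. In the *tail*, $b=0$ and $q$ decreases from $-\gamma$ to $-2/A_1$ on $[0,1]$, with $q'<0$ on $(0,1)$.

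**Lemma 2.1** *After $c_0$ is decreased, the Evans function of the tail has no zero in $\Omega$, and that of the head has only a simple zero at $0$.*

*Proof.* When $b=0$, each component of an eigenfunction satisfies $\lambda\int\pi_i|h_i|^2=-A_i\int\pi_i|h_i'|^2$. So $\lambda<0$ unless $h$ is constant. For the tail, $\pi_i$ is not integrable at $-\infty$, which excludes constants.

For the head with $b=0$, the constants give an isolated semisimple double eigenvalue $0$. The coupling acts on this eigenspace through a matrix $\begin{pmatrix}-c_1&c_1\\c_2&-c_2\end{pmatrix}$ with $c_i>0$. Thus one eigenvalue moves to the left. The other stays at $0$, with eigenfunction $(1,1)$. $\square$

The third piece is the *cell*. Since $k_1\ne k_2$, there is a linear map $\alpha\mapsto\beta_\alpha$ from $\mathbb R^2$ to $C_c^\infty(0,1)$ such that
$$k_ie_{i'}^2\int e^{-k_ix}\beta_\alpha\,dx=\alpha_i,\qquad i=1,2 .$$
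Let $j_\sigma\ge0$ be a smooth function of integral one supported in $[-\sigma,0]$. For small $\theta>0$, the cell is
$$q=-\gamma+\tfrac12|\log\theta|\,j_\sigma,\qquad b=\theta\beta_\alpha .$$
Put $d_i=A_ik_i^2$, so that $0<d_1<d_2$, and let
$$M(\alpha)=\begin{pmatrix}-d_1-\alpha_1&\alpha_1\\ \alpha_2&-d_2-\alpha_2\end{pmatrix}.$$

**Lemma 2.2** *Let $\alpha$ range over a compact set. If $\theta$, and then $\sigma$, is small enough, the Evans function of the cell has exactly two zeros in $\Omega$. Divided by $\theta$, they are as close as we wish to the eigenvalues of $M(\alpha)$. Near values of $\alpha$ at which these eigenvalues are distinct, the approximation is $C^1$ in $\alpha$.*

*Proof.* The coupling has norm $O(\theta)$ in $L^2(\pi_1)\oplus L^2(\pi_2)$. So the zeros in $\Omega$ lie in a bounded set independent of $\theta$ and $\sigma$.

Fix $\theta$ and let $\sigma\to0$. Across $[-\sigma,0]$ the transfer matrix for $(h_i,\pi_ih_i')$ tends to the identity, while $\pi_i$ is multiplied by a factor tending to $1/\theta$. The limit problem is therefore (5) on $x>0$, with $q=-\gamma$ and
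$$h_i'(0)=\theta k_i^+(\lambda)h_i(0).$$
Let $h$ be the solution with $h_i=c_ie^{k_i^-x}$ for $x\ge1$. Up to a non-vanishing factor, the limiting Evans function is the determinant $D$ of the map
$$(c_1,c_2)\mapsto\big(A_ik_i\{h_i'(0)-\theta k_i^+h_i(0)\}\big)_{i=1,2}. \tag{7}$$
At $\theta=0$, $D$ is a constant multiple of $k_1^-k_2^-$, whose only zero is a double one at $\lambda=0$. Hurwitz's theorem gives the number of zeros.

Multiplying (5) by $k_ie^{-k_ix}$ and integrating over $x>0$ gives
$$A_ik_ih_i'(0)=\theta k_ie_{i'}^2\int_0^\infty e^{-k_ix}\beta_\alpha(h_{i'}-h_i)\,dx-\lambda k_i\int_0^\infty e^{-k_ix}h_i\,dx .$$
Since $h_i\equiv c_i$ when $\theta=\lambda=0$, the matrix of (7) is $\theta M(\alpha)-\lambda I+O(\theta^2+|\lambda|^2)$. Hence $\theta^{-2}D(\theta\zeta)\to\det(M(\alpha)-\zeta I)$. All these limits are locally uniform for complex $\alpha$ and $\zeta$, so simple zeros converge together with their derivatives in $\alpha$. $\square$

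We now join the pieces. For related gluing arguments, see [16].

**Proposition 2.3** *Given $m$, we can choose $p$ so that $1+\bar Aq$ has exactly one zero, which is simple, and so that the following holds. For each $\omega$ in a non-empty open subset of $(0,\infty)^m$ there is a compactly supported $b_*\in\mathcal B$ such that:*

(i) *the spectrum of $\mathcal L=\mathcal L_{b_*}$ in the closed right half-plane consists of the $2m+1$ simple eigenvalues $0,\pm i\omega_1,\dots,\pm i\omega_m$;*

(ii) *if a perturbation $\beta\in C_c^\infty$ of $b_*$ moves every $i\omega_j$ strictly to the left to first order, then $b_*+\varepsilon\beta\in\mathcal S$ for small $\varepsilon>0$.*

*Proof.* Place the head at $0$, cells with parameters $\alpha^1,\dots,\alpha^m$ at $\ell,\dots,m\ell$, and the tail at $(m+1)\ell$. Between them take $q=-\gamma$ and $b=0$. Then $p$ is independent of $\boldsymbol\alpha=(\alpha^1,\dots,\alpha^m)$. Before the tail we have $q\ge-\gamma>-1/\bar A$, while $-2/A_1<-1/\bar A$. This gives the assertion about $1+\bar Aq$.

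Follow from left to right the exterior product of the two solutions selected at $-\infty$. After the head it is a combination of six exponentials. By (6), the one with exponent $k_1^++k_2^+$ is dominant. Its coefficient is the Evans function of the head, up to a non-vanishing factor. After crossing the gap and dividing by $e^{\ell(k_1^++k_2^+)}$, the other five terms tend to zero as $\ell\to\infty$.

Repeating this at each piece shows that the full Evans function, multiplied by a non-vanishing analytic factor, converges to the product of the Evans functions of the pieces. The convergence is locally uniform in $\lambda$ and in complex $\boldsymbol\alpha$. Since $H_b$ is bounded independently of $\ell$, an $L^2$ estimate bounds the eigenvalues in $\Omega$ independently of $\ell$. So for large $\ell$ there are exactly $2m+1$ of them. One is $0$, and the others are close to $\theta$ times the eigenvalues of the matrices $M(\alpha^j)$.

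Now
$$\operatorname{tr}M=-d_1-d_2-\alpha_1-\alpha_2,\qquad \det M=d_1d_2+d_2\alpha_1+d_1\alpha_2 .$$
As $d_1\neq d_2$, the map $\alpha\mapsto(\operatorname{tr}M,\det M)$ is an affine bijection. Choose $\boldsymbol\alpha_0$ so that $M(\alpha_0^j)$ has trace $0$ and determinant $j^2$. Near $\boldsymbol\alpha_0$, the eigenvalues in the upper half-plane define a local diffeomorphism from $\mathbb R^{2m}$ to $\mathbb C^m$.

Take $\theta$, $\sigma$ and $1/\ell$ small, in that order. By the $C^1$ approximation, there is a fixed polydisc $\Pi$ about $(i,2i,\dots,mi)$ and a diffeomorphism $\zeta\mapsto\boldsymbol\alpha(\zeta)$ on $\Pi$ such that the eigenvalues in $\Omega$ are exactly $0$, $\theta\zeta_j$ and $\theta\bar\zeta_j$. Purely imaginary $\zeta$ gives (i).

For $0\le\tau<1$, each $M(\tau\alpha_0^j)$ has negative trace and positive determinant. Fix $\tau_0<1$ close to $1$ before choosing $\theta,\sigma,\ell$. Then $\tau_0\boldsymbol\alpha_0\in\boldsymbol\alpha(\Pi)$, and the segment from $\tau_0\boldsymbol\alpha_0$ to $0$ gives stable functions $b$. It ends at $b_0\ge0$. The part of $\Pi$ where all $\operatorname{Re}\zeta_j<0$ is connected, so it corresponds to elements of $\mathcal S$.

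Differentiating $b$ in the direction $\zeta'=(-1,\dots,-1)$ therefore gives one perturbation $\beta_1$ that satisfies both the hypothesis and the conclusion of (ii). If $\beta$ satisfies the hypothesis, so does every convex combination of $\beta$ and $\beta_1$. So the segment from $b_*+\varepsilon\beta_1$ to $b_*+\varepsilon\beta$ is stable for small $\varepsilon$. $\square$

Let $v_0=w'$ and $v_1,\dots,v_m$ be eigenfunctions of $\mathcal L$ for $0,i\omega_1,\dots,i\omega_m$. Let $v_j^*$ be the eigenfunctions of $A\partial_x^2-\partial_x-H_{b_*}$ for the same eigenvalues, with $\int v_j^*\cdot v_j=1$ (no complex conjugation). Write
$$n_j=v_j^\perp,\qquad n_j^*=(v_j^*)^\perp,\qquad |n|^{2I}=\prod_{l=1}^m|n_l|^{2I_l}\quad\text{for multi-indices }I .$$
A perturbation $\beta$ of $b_*$ moves $i\omega_j$, to first order, by $-\int\beta n_j^*n_j$.

**Lemma 2.4** *We can choose $\omega$ with rationally independent components so that:*

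(i) *the real and imaginary parts of the functions $n_j^*n_j|n|^{2I}$, over all $1\le j\le m$ and all $I$, are linearly independent, and so are the functions $n_0^*|n|^{2I}$;*

(ii) *on some compact interval $J$, $\operatorname{Re}(n_j^*n_j)>0$ for all $1\le j\le m$.*

*Proof.* For $x\le-1$ we have $H_{b_*}=\operatorname{diag}(A_k+1)$. For $k=1,2$, let $\mu_k(\omega_j)$ be the root with positive real part of $A_k\mu^2+\mu=A_k+1+i\omega_j$. On $x\le-1$ the $k$-th components of $v_j$ and $v_j^*$ are multiples of $e^{\mu_kx}$ and $e^{(\mu_k+1/A_k)x}$ respectively. Neither eigenfunction vanishes identically there.

The functions $\mu_k$ are analytic, and $\mu_k(\omega_j)\sim(i\omega_j/A_k)^{1/2}$ as $\omega_j\to\infty$. So the following conditions hold for almost every $\omega$, since each fails only on countably many zero sets of non-trivial analytic functions.

- At each $\omega_j$, $\operatorname{Re}(\mu_1-\mu_2)$ differs from $0$ and from $1/A_2-1/A_1$.
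- For every choice of $k(j),k'(j)\in\{1,2\}$, each of the $m$-tuples $(\omega_j)$, $(\operatorname{Re}\mu_{k(j)}(\omega_j))$ and $(\operatorname{Im}\{\mu_{k(j)}+\mu_{k'(j)}\}(\omega_j))$ is rationally independent.

By the first condition, each $n_j$ and $n_j^*$ with $j\ge1$ is asymptotic at $-\infty$ to a non-zero multiple of a single exponential. So is $n_0^*$, because its two possible exponents $1+1/A_k$ differ.

By the second condition, the functions $n_j^*n_j|n|^{2I}$ and their conjugates are asymptotic to exponentials with pairwise distinct complex exponents. The same is true of the functions $n_0^*|n|^{2I}$. In a linear relation, the terms whose exponents have least real part would give a non-zero trigonometric sum tending to zero, which is impossible. This proves (i).

The $m$ frequencies of the functions $n_j^*n_j$ are rationally independent. By Kronecker's theorem, their arguments are simultaneously close to zero at some large negative $x$. This proves (ii). $\square$

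From now on $p$, $\omega$ and $b_*$ are fixed.

## 3 Construction of the potential

We first choose a force $F(x,\nu)$ that acts normally to the segment traced by $w$. For $z\in\mathbb C^m$ put $\nu_z=2\operatorname{Re}\sum_lz_ln_l$, and define
$$Y_j(z)=-\int n_j^*F(x,\nu_z)\,dx\quad(1\le j\le m),\qquad Y_0(z)=\int n_0^*F(x,\nu_z)\,dx .$$
Let $\langle Y_j\rangle(z)$ and $\langle Y_0\rangle(z)$ be the averages over $\vartheta\in\mathbb T^m$ of $e^{-i\vartheta_j}Y_j(e^{i\vartheta}z)$ and $Y_0(e^{i\vartheta}z)$, where $e^{i\vartheta}$ acts componentwise. Fix a smooth $\chi\ge0$, $\chi\not\equiv0$, supported in $J$.

**Lemma 3.1** *Let $P_j,S$ satisfy (P). There are $\Lambda>0$ and $F_c\in C_c^\infty(\mathbb R^2)$, with $F_c(x,0)=0$, such that for $F=\Lambda\chi(x)\nu+F_c$,*
$$\langle Y_j\rangle=z_jP_j(\rho),\quad \langle Y_0\rangle=S(\rho)\qquad\text{if }|z|\le R+1, \tag{8}$$
$$\operatorname{Re}\sum_{j=1}^m\bar z_j\langle Y_j\rangle\le-|z|^2\qquad\text{if }|z|\ge R . \tag{9}$$

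*Proof.* First take a finite sum $F^0=\sum_{d\ge1}g_d(x)\nu^d$ with real $g_d\in C_c^\infty$. By the multinomial theorem, $\langle Y_j\rangle$ is a combination of the monomials $z_j\rho^I$, and $\langle Y_0\rangle$ is a combination of the $\rho^I$ with $I\ne0$. The coefficients are positive multiples of
$$-\int g_{2|I|+1}\,n_j^*n_j|n|^{2I}\qquad\text{and}\qquad\int g_{2|I|}\,n_0^*|n|^{2I}$$
respectively. By Lemma 2.4 (i), we can choose the $g_d$ so that the identities in (8) hold for all $z$.

Next choose $M_1$ so that $|\nu_z|<M_1$ for $|z|\le R+1$. Let $B$ be smooth and non-decreasing, with $B=0$ on $[-M_1,M_1]$ and $B(\nu)=\nu$ for $|\nu|\ge2M_1$. An integration by parts in $\vartheta_j$ shows that the force $\chi(x)B(\nu)$ contributes to $\langle Y_j\rangle$ the term
$$-z_j\int\chi\,n_j^*n_j\,m_j\,dx,\qquad m_j=2\operatorname*{avg}_{\vartheta}\Big\{B'\Big(2\sum_l|z_ln_l|\cos\vartheta_l\Big)\sin^2\vartheta_j\Big\}\ge0 .$$
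The $n_l$ do not vanish on $J$. So there is $R_2>R+1$ such that $m_j\ge\frac12$ on $J$ when $|z|\ge R_2$.

Cut $F^0$ off smoothly in $\nu$, leaving it unchanged on the range of $\nu_z$ for $|z|\le R_2$, and add $\Lambda\chi B$. The result has the required form and satisfies (8). For $R\le|z|\le R_2$, (9) follows from (P) and Lemma 2.4 (ii). For $|z|\ge R_2$, the left side of (9) is at most $C|z|-c\Lambda|z|^2$, with $c,C>0$ independent of $\Lambda$. Take $\Lambda$ large. $\square$

Use the coordinates $u=se+ne^\perp$. A function of $x$ that is constant near $\pm\infty$ will be regarded as a smooth function of $s=W(x)$, extended by constants to all $s\in\mathbb R$. Define $V_0$ and $V_1$ by
$$V_0'(W)=p(1+\bar Aq),\qquad V_1(W)=(e^\perp\cdot Ae)\,pq .$$
These are the two components of $Aw''+w'$. Both are affine in $s$ near $s=0$ and $s=W(\infty)$, and vanish at those points. We extend them affinely.

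Put $H^\perp=e^\perp\cdot H_0e^\perp$. By (4), a potential $V_0(s)+V_1(s)n+\frac12(H^\perp+b)n^2$ admits the front $w(x-t)$, and its Hessian along $w$ is $H_b$. We apply this with $b=K-H^\perp$, and set
$$V^c=V_0(s)+V_1(s)n+\tfrac12Kn^2,\qquad f^c=-\nabla V^c .$$
Fix $K$ so large that the following hold.

- $K>H^\perp$, and $V^c$ satisfies (V1).
- $V^c$ satisfies (V2). Its critical points have $n=-V_1/K$ and correspond to those of $V_0-V_1^2/2K$, and $V_0$ is a nondegenerate double well by Proposition 2.3.
- The saddle has $n\ne0$. This holds because $V_1\ne0$ at the middle zero of $V_0'$.
- $f^c$ is strictly cooperative near $[E^-,E^+]$. Indeed $\partial_1\partial_2V^c=-Ke_1e_2+O(1)$ there.

Thus Theorem A.2 applies to $f^c$. It fixes the box $Q$ and the class of front-like data.

For small $\varepsilon>0$, Proposition 2.3 (ii) and Lemma 2.4 (ii) give a path $b^\tau$, $0\le\tau\le1$, of stable elements of $\mathcal B$ with
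$$b^0=b_*+\varepsilon\Lambda\chi,\qquad b^1=K-H^\perp .$$
We parametrise it smoothly. The potential will run through this path slowly as $\log|n|$ increases. Let $\Theta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\kappa>0$ put
$$\delta=\kappa^3,\qquad \tau(r)=\Theta(\log r/\log\kappa).$$
Then $\tau=0$ for $r\le\kappa^2$, $\tau=1$ for $r\ge\kappa$, and $|r\tau'(r)|\le C/|\log\kappa|$. Define
$$V=V_0(s)+V_1(s)n+\int_0^n\Big\{\big(H^\perp+b^{\tau(|r|)}\big)r+\varepsilon\delta F_c(x,r/\delta)\Big\}\,dr . \tag{10}$$
The two remaining parameters are always chosen in the order $\varepsilon$, then $\kappa$.

**Lemma 3.2** *For small $\kappa$, $V$ satisfies (V1), (V2) and (TW). Moreover $\|\nabla V-\nabla V^c\|=O(\kappa)$, and the Hessian of $V$ is bounded on $Q$ independently of $\kappa$.*

*Proof.* The estimates follow directly from (10), and give (V1). On $n=0$ we have $\nabla V=\nabla V^c$, which gives (TW).

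Every critical point of $V$ is close to one of $V^c$. On $|n|>\kappa$ the difference $V-V^c$ is small in $C^2$, so there is exactly one near the saddle, and it is nondegenerate. Near $E^\pm$,
$$\nabla V(u)=H_{b^{\tau(|n|)}}(\pm\infty)\,(u-E^\pm),$$
and this matrix is positive-definite. This proves (V2). $\square$

## 4 Local dynamics

For a solution $u$ of (1), write $d(t)=\inf_\xi\|u(\cdot,t)-w(\cdot-\xi)\|$.

**Proposition 4.1** *Let $M,\eta>0$. If $\varepsilon$, and then $\kappa$, is small enough, there is a $C^1$ family $U_z=w+O(\delta)$, $|z|\le R$, with the following properties.*

(i) *$U_0=w$, and $(z,\xi)\mapsto U_z(\cdot-\xi)$ is injective.*

(ii) *The set of these functions is positively invariant and locally attracting. The flow on it is (3), with $\varepsilon'=\varepsilon\delta$, $r_j(0)=0$ and $\|r_j\|_{C^1}<\eta$ for $0\le j\le m$.*

(iii) *Every solution with $d(t)\le M\delta$ for all large $t$ converges uniformly, at an exponential rate, to a solution in this set.*

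*Proof.* By the implicit function theorem, a function within $O(\delta)$ of a translate of $w$ can be written uniquely as
$$u=(w+\delta y)(\cdot-\xi),\qquad \int v_0^*\cdot y=0,\qquad \|y\|=O(1).$$
For such functions $|n|\le\kappa^2$, so (10) gives $\partial_nV=V_1+(H^\perp+b_*)n+\varepsilon\delta F(x,n/\delta)$. Equation (1) becomes
$$y_t=\mathcal Ly+\frac{\dot\xi-1}{\delta}(w'+\delta y_x)-\varepsilon F(x,y^\perp)e^\perp+O(\delta). \tag{11}$$
Pairing with $v_0^*$ gives
$$\frac{\dot\xi-1}{\delta}=\varepsilon\int n_0^*F(x,y^\perp)\,dx+O(\delta). \tag{12}$$

We work in a fractional power space $\mathcal Y\subset BUC^1$ of $\mathcal L$, of exponent in $(\frac12,1)$. On bounded subsets of $\mathcal Y$, the error terms are $O(\delta)$ together with their first two derivatives. By parabolic smoothing, the solutions in (iii) eventually lie in a ball of $\mathcal Y$ whose radius is independent of $\varepsilon$ and $\kappa$. Enlarge this ball so that it also covers $|z|\le R+1$ in what follows, and take $\delta\le\varepsilon^2$.

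Substituting (12) in (11) gives an equation for $y$ alone, with a nonlinearity of size $O(\varepsilon)$ in $C^2$. Theorem A.3 provides an attracting invariant graph
$$y=2\operatorname{Re}\sum_jz_jv_j+\Sigma(z),\qquad \Sigma(0)=0,\quad\|\Sigma\|_{C^1}=O(\varepsilon).$$
On it, with errors measured in $C^1$,
$$\dot z_j=i\omega_jz_j+\varepsilon\{Y_j(z)+O(\varepsilon)\},\qquad \dot\xi=1+\varepsilon\delta\{Y_0(z)+O(\varepsilon)\}.$$

Approximate each $Y_j$ in $C^1$ on the ball by a polynomial $\tilde Y_j$ in $z,\bar z$ that vanishes at $0$. Since the $\omega_j$ are rationally independent, there are polynomials $G_j$, vanishing at $0$, such that
$$DG_j(z)[i\omega z]-i\omega_jG_j=\tilde Y_j-\langle\tilde Y_j\rangle,\qquad 0\le j\le m,\quad\omega_0=0 .$$
Take $z_j-\varepsilon G_j(z)$ and $\xi-\varepsilon\delta G_0(z)$ as the new $z_j$ and $\xi$, and let $U_z$ be the function with new coordinates $(z,0)$. This replaces $Y_j$ by $\langle Y_j\rangle$, with a $C^1$ error that is arbitrarily small when the approximation is good and $\varepsilon$ is small.

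Now (8) gives (3). By (9), the ball $|z|\le R$ is positively invariant and absorbs the rest of the graph. Injectivity follows from the uniqueness of the decomposition of $u$. Finally, exponential convergence of $y$ to a solution on the graph implies, by (12), that the difference of the two positions $\xi$ converges exponentially. This gives (iii). $\square$

## 5 Global dynamics for general initial data

It remains to bring every front-like solution to distance $O(\delta)$ from the translates of $w$. We first show that the theorem of Crooks tolerates a small forcing. The point is that the admissible size of the forcing does not depend on the initial data.

**Lemma 5.1** *For each $r_0>0$ there is $g_0>0$ such that every solution of*
$$u_t=Au_{xx}+f^c(u)+g(x,t),\qquad \|g\|\le g_0,$$
*with front-like data satisfies $d(t)\le r_0$ for all large $t$.*

*Proof.* We use the terminology of Theorem A.2, and decrease $g_0$ finitely many times. The constants $C$ do not depend on $u$ or $g$.

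The box $Q$ remains invariant. By Theorem A.2 (i) and comparison with spatially constant solutions, given any tolerance we can take $g_0$ so small that the following holds from some time $t_0-1$ on. The solution is within that tolerance of $[E^-,E^+]$, and its limit values as $x\to\pm\infty$ are within that tolerance of $E^\pm$.

*Step 1: $E^-$ spreads at speed almost one.* Suppose an unforced solution starts near $E^-$ on $(-\infty,0]$. By Theorem A.2 (ii), at every large time $T$ it is twice as near on $(-\infty,T-C_0]$, with $C_0$ independent of $T$.

Over a bounded time, small forcing and changes to distant data have little effect. The equation is also invariant under reflection in $x$. So for each large $T$ there is a length $l(T)$ such that, for small $g_0$, any interval of length at least $l(T)$ on which $u$ is near $E^-$ grows by $T'-C_0$ at each end in any time $T'\in[T,2T]$. Fix one such $T=T_0>2C_0$.

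There is a small $a>0$ such that, if $t\ge t_0$ and $\min_iu_i(x,t)\le a$, then $u(\cdot,t)$ is near $E^-$ on the interval of length $l(T_0)$ centred at $x$. Otherwise compactness would give an unforced solution in $[E^-,E^+]$, not identically $E^-=0$, with one component vanishing at a point. The strong maximum principle and strict cooperativity exclude this.

Call such a point $(x,t)$ a *seed*. Use the growth property first with $T_0$ and then with a larger $T$. It follows that for any fixed $c'<1$, each seed $(x,t)$ makes $u$ near $E^-$ throughout the cone
$$\{(x',t'):\ |x'-x|\le c'(t'-t)-C\}. \tag{13}$$

*Step 2: without seeds, $E^+$ retreats more slowly.* For large $k$ we have $\mathcal L_{b^1}(e^{-kx}w')>0$, by (5). Also $\mathcal L_{b^1}\mathfrak e^+$ is a negative constant vector for large $x$. Choose $x_0$ such that both components of $w(x_0)$ are less than $a$. For large $C_1$, the function $\psi=C_1e^{-kx}w'-\mathfrak e^+$ then has $\mathcal L_{b^1}\psi$ bounded below by a positive vector on $[x_0,\infty)$.

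Fix a small $\sigma_1>0$ and put $\underline w=w+\sigma_1\psi$. Both components of $\underline w(x_0)$ are less than $a$, and $\underline w\le\underline w(+\infty)=E^+-\sigma_1\mathfrak e^+$ on $[x_0,\infty)$. For some $c_1<1$ close to $1$, the expression
$$A\underline w''+c_1\underline w'+f^c(\underline w)$$
is bounded below by a positive vector there. So for small $g_0$, $\underline w$ is a subsolution of speed $c_1$ of the forced equation on a half-line.

Choose $x_*$ such that $u(x,t_0)\ge\underline w(+\infty)$ for $x\ge x_*$. Let $Z(t)$ be the supremum of $x+c_1(t-t')$ over the point $(x,t')=(x_*,t_0)$ and all seeds $(x,t')$ with $t'\le t$. No seed up to time $t$ lies to the right of the line of speed $c_1$ through $(Z(t),t)$. Comparison to the right of this line gives
$$u(x,t)\ge\underline w(x-Z(t)+x_0)\qquad\text{for }x\ge Z(t).$$
Hence $u(\cdot,t)$ is near $E^+$ beyond $Z(t)+C$. During the next unit of time, seeds can therefore appear only a bounded distance beyond $Z(t)$. Thus
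$$0\le Z(t+1)-Z(t)\le C. \tag{14}$$

*Step 3: the width becomes bounded.* Fix $c'\in(c_1,1)$. The seeds at time $t_0$ include a left half-line. For large $t$, their cones (13) cover all $x\le x_*+c_1(t-t_0)$.

Now let $x_*+c_1(t-t_0)<x\le Z(t)-C_2$. By (14) there is $t_1$ with $x\le Z(t_1)\le x+C$ and $t-t_1\ge C_2/C-2$. The supremum defining $Z(t_1)$ is nearly attained by a seed $(x_2,t_2)$, so
$$|x-x_2|\le c_1(t_1-t_2)+C+1.$$
If $C_2$ is large, $(x,t)$ lies in the cone of this seed. So for large $t$, $u(\cdot+Z(t),t)$ is near $E^\pm$ for $\pm x\ge C$.

*Step 4: conclusion.* Let $\mathcal K$ be the set of $Q$-valued functions that have this last property and satisfy a fixed $C^{1,1/2}$ bound, supplied by parabolic regularity. It is compact for locally uniform convergence.

By Theorem A.2 (iii), the unforced solution from any $\phi\in\mathcal K$ eventually enters the neighbourhood of local stability. Part (ii) of that theorem controls the tails uniformly over $\mathcal K$. So at a sufficiently late time, the solutions from all data in $\mathcal K$ that are locally close to $\phi$ lie in that neighbourhood too. By a finite covering, there is a single time $T$ at which all unforced solutions from $\mathcal K$ have $d\le r_0/2$. For small $g_0$, the forcing adds at most $r_0/2$ during this time. $\square$

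**Lemma 5.2** *There is $M$, independent of $\varepsilon$, such that if $\varepsilon$ and then $\kappa$ are small enough, every front-like solution of (1) satisfies $d(t)\le M\delta$ for all large $t$.*

*Proof.* Let $\Pi_\tau$ be the spectral projection of $\mathcal L_{b^\tau}$ complementary to $w'$. The path $b^\tau$ is compact and stable, so there is $T=T(\varepsilon)$ with $\|e^{T\mathcal L_{b^\tau}}\Pi_\tau\|\le\frac18$ for all $\tau$. Perturbation of the simple eigenvalues $\pm i\omega_j$ also gives
$$\|e^{t\mathcal L_{b^0}}\Pi_0\|\le Ce^{-c\varepsilon t}, \tag{15}$$
with $c,C>0$ independent of $\varepsilon$. Below, $C_\varepsilon$ denotes constants independent of $\kappa$ and $r$.

Suppose that $d(t_1)\le r$, where $M\delta\le r\le r_0$. After a translation, write $u=w+v$ in the frame of speed one, with $\|v(t_1)\|\le r$. By Lemma 3.2, $\|v\|\le C_\varepsilon r$ on $[t_1,t_1+T]$. For $|n|\le C_\varepsilon r$,
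$$|b^{\tau(|n|)}-b^{\tau(r)}|\,|n|\le \frac{C_\varepsilon\,|n|\,\big|\log(|n|/r)\big|}{|\log\kappa|}\le\frac{C_\varepsilon r}{|\log\kappa|}.$$
So (10) gives
$$v_t=\mathcal L_{b^{\tau(r)}}v+g_1+g_2,\qquad \|g_1\|\le\varepsilon\delta\|F_c\|,\qquad \|g_2\|\le C_\varepsilon r\big(r+|\log\kappa|^{-1}\big).$$

Apply the variation of constants formula to $\Pi_{\tau(r)}v(t_1+T)$.

- The initial value contributes at most $r/8$.
- The term $g_2$ contributes at most $r/8$ if $r_0$ and $\kappa$ are small.
- If $r\ge\kappa^2$, then $g_1$ contributes at most $C_\varepsilon\delta\le C_\varepsilon\kappa r\le r/8$.
- If $r\le\kappa^2$, then $\tau(r)=0$. By (15), $g_1$ contributes at most $C_3\delta$, with $C_3$ independent of $\varepsilon$. This is at most $r/8$ if $M=8C_3$.

The remaining part of $v(t_1+T)$ is a multiple of $w'$ of size at most $C_\varepsilon r$. A translation absorbs it with an error $C_\varepsilon r^2\le r/8$. Therefore $d(t_1+T)\le r/2$.

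The number $r_0$ does not depend on $\kappa$. By Lemmas 3.2 and 5.1, for small $\kappa$ we have $d(t)\le r_0$ for all large $t$. Finitely many halvings finish the proof. $\square$

We can now prove the main result.

**Theorem 5.3** *Let $N\ge2$, let $A$ satisfy (a), let $P_1,\dots,P_m,S$ satisfy (P), and let $\eta>0$. There are a potential $V$ satisfying (V1), (V2) and (TW), positive numbers $\varepsilon,\varepsilon',\omega_1,\dots,\omega_m$, and a $C^1$ family of front-like profiles $U_z$, $|z|\le R$, with $U_0=w$, such that the following hold.*

(i) *The map $(z,\xi)\mapsto U_z(\cdot-\xi)$ is injective, and its image is positively invariant and locally attracting. The flow on it is (3), where $r_j(0)=0$ and $\|r_j\|_{C^1}<\eta$ for $0\le j\le m$.*

(ii) *For every front-like $\phi$ there are $c,C>0$ and a solution $(z,\xi)$ of (3) such that the solution of (1), (2) satisfies*
$$\|u(\cdot,t)-U_{z(t)}(\cdot-\xi(t))\|\le Ce^{-ct}\qquad\text{for all large }t .$$

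(iii) *Up to translation, (1) has exactly one front-like travelling wave.*

*Apart from the normalisations $U_0=w$ and $r_j(0)=0$, statements (i)–(iii) remain true for every potential sufficiently close to $V$ in $C^3(Q)$.*

*Proof.* Let $N=2$. Take $M$ from Lemma 5.2, then $\varepsilon$ from Proposition 4.1, then $\kappa$ small. Lemmas 3.2 and 5.2 and Proposition 4.1 give (i) and (ii).

By (ii), the profile of a front-like travelling wave is a translate of some $U_z$. By injectivity, $z$ is a rest point of the first equation in (3). For small $\varepsilon$, that equation has exactly one rest point, by the contraction principle. This proves (iii).

For $N>2$, use two components with different diffusion coefficients, and add $\frac12u_k^2$ to $V$ for each remaining component. Those components decay exponentially and contribute only stable spectrum.

Finally, perturb $V$ by at most $\delta^2$ in $C^3(Q)$. The box $Q$ is still invariant, and any additional components eventually have size $O(\delta^2)$. The perturbation can be included in $g$ in Lemma 5.1, in $g_2$ in Lemma 5.2, and in the $O(\delta)$ terms of (11) and (12). The proofs are otherwise unchanged. $\square$

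In particular, the same dynamics occurs for polynomial potentials. The following two corollaries also persist under small perturbations of $V$.

**Corollary 5.4** *For every $A$ satisfying (a) there is a $V$ satisfying (V1), (V2) and (TW) whose only front-like travelling wave is unstable. The system has an orbitally asymptotically stable pulsating front,*
$$u^*(x+\bar cT,t+T)=u^*(x,t),$$
*which is not a travelling wave. Every front-like solution converges either to a translate of the travelling wave or to a space-time translate of $u^*$.*

*Proof.* Take $m=1$, $P_1=1-\rho$, $S=0$, $R=2$ and $\eta$ small. Then
$$\frac{d}{dt}\log|z|=\varepsilon\{1-|z|^2+O(\eta)\}.$$
So the origin repels, and every other orbit enters a thin invariant annulus about $|z|=1$. The annulus contains no rest point, and the divergence on it is $\varepsilon\{2-4|z|^2+O(\eta)\}<0$. By the theorems of Poincaré–Bendixson and Dulac, it contains exactly one periodic orbit, which is hyperbolic and attracting. Apply Theorem 5.3. $\square$

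Together with [13] and [9], this shows that convergence to travelling fronts holds for generic potentials exactly when $A$ is a multiple of the identity.

**Corollary 5.5** *For every $A$ satisfying (a) there is a $V$ satisfying (V1), (V2) and (TW) with the following properties.*

(i) *Modulo translation, a non-empty open set of initial data is attracted to a compact invariant set of fronts. On this set the flow has positive topological entropy, and every orbit has a positive Lyapunov exponent.*

(ii) *Some front-like solution has no mean speed: its position satisfies $\liminf_{t\to\infty}\xi(t)/t<\limsup_{t\to\infty}\xi(t)/t$.*

*Proof.* Embed the suspension of Smale's solenoid in some $\mathbb R^m$ and add a normal contraction. This gives a vector field $X$ with a hyperbolic attractor and a compact cross-section $\Gamma$, which is a disc bundle over a circle with angle $\varphi$. The return time is one. The return map sends $\Gamma$ into its interior and doubles $\varphi$.

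Choose a smooth function $S_1$ whose integral along the orbit from any point of $\Gamma$ to its first return is $\cos\varphi$. Approximate $X$ and $S_1$ as in the Introduction, with $a_j=\log|z_j|$, and apply Theorem 5.3. Below, $o(1)$ denotes quantities that tend to zero uniformly with $\eta$ and the approximation error.

In the time $\varepsilon t$, the variational equation for $(a,\arg z)$ differs by $o(1)$ from that of the product of $X$ with a rigid rotation. So the unstable cone field near the attractor persists. This gives the positive Lyapunov exponent.

The perturbed flow has a return map $\Phi$ on $\Gamma\times\mathbb T^m$, and $\varphi\circ\Phi=2\varphi+h$ with $h=o(1)$ continuous. The map
$$\pi=\varphi+\sum_{k\ge0}2^{-k-1}h\circ\Phi^k$$
is continuous, satisfies $\pi\circ\Phi=2\pi$, and is onto the circle because it is homotopic to $\varphi$. By compactness it is still onto when restricted to the maximal invariant set of $\Phi$. So $\Phi$ has entropy at least $\log2$ there. This proves (i).

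For an orbit with $\pi=\pi_0$, the $k$-th return takes time $(1+o(1))/\varepsilon$. During it, $\xi-t$ increases by
$$(\varepsilon'/\varepsilon)\{\cos(2^k\pi_0)+o(1)\}.$$
Choose $\pi_0$ so that its binary expansion, as a fraction of a full turn, alternates between blocks $000\dots$ and $0101\dots$ of rapidly increasing length. The average of the cosine over these blocks tends to $1$ and $-\frac12$ respectively. Hence
$$\limsup_{t\to\infty}\frac{\xi(t)}t\ge1+\varepsilon'(1-o(1)),\qquad \liminf_{t\to\infty}\frac{\xi(t)}t\le1-\varepsilon'\big(\tfrac12-o(1)\big),$$
which proves (ii). $\square$

## A Appendix

**Spectrum of a cooperative linearisation**

If $b\ge0$ and $b\not\equiv0$, the matrix $-H_b$ has non-negative off-diagonal entries that do not vanish identically. Its limits are stable, and $w'$ is a positive decaying solution of $\mathcal L_bv=0$. So [18, p. 208, Theorem 5.1] applies, as in [4, Section 2].

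**Theorem A.1** *If $b\in\mathcal B$ is non-negative and not identically zero, then $0$ is an algebraically simple eigenvalue of $\mathcal L_b$, and the rest of the spectrum lies in the open left half-plane.*

**Global stability for cooperative systems**

Let $f$ be $C^1$, with $\partial f_i/\partial u_j>0$ for $i\ne j$ near $[E^-,E^+]$. Let $E^-<E^+$ be linearly stable zeros of $f$, joined by a front $w(x-t)$ of $u_t=Au_{xx}+f(u)$ with $w'>0$. Let $\mathfrak e^\pm>0$ be the Perron eigenvectors of $f'(E^\pm)$.

For a small fixed $\eta_0>0$, put $Q=[E^--\eta_0\mathfrak e^-,E^++\eta_0\mathfrak e^+]$. A state is *near* $E^\pm$ if it lies in $[E^\pm-\eta_0\mathfrak e^\pm,E^\pm+\eta_0\mathfrak e^\pm]$. A function $\phi\in BUC^1$ is *front-like* if it takes values in $Q$ and is near $E^\pm$ for $\pm x$ large. When $N>2$ in Theorem 5.3, each of these boxes is multiplied by $[-\eta_0,\eta_0]^{N-2}$.

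The following is contained in [4, Theorems 3.1 and 5.4, and Appendix]. Cooperativity is assumed there on all of $\mathbb R^N$, which can be arranged by changing $f$ outside a neighbourhood of $Q$.

**Theorem A.2** *For small $\eta_0$ the following hold.*

(i) *The field $f$ points strictly inwards on the faces of these three boxes, and on the faces of those obtained by decreasing $\eta_0$.*

(ii) *There are $c,C>0$ such that any $Q$-valued data near $E^-$ on $(-\infty,0]$ give $u_i\le w_i(x-t+C)+Ce^{-ct}$. Any $Q$-valued data near $E^+$ on $[0,\infty)$ give $u_i\ge w_i(x-t-C)-Ce^{-ct}$.*

(iii) *Every front-like solution converges in $BUC^1$ to a translate of the front. For data in a fixed $BUC^1$-neighbourhood of the translates of $w$, the convergence is exponential with uniform constants.*

**Invariant manifolds**

The following is the standard centre manifold theorem with asymptotic phase; see [8, Section 6.1] and [3].

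**Theorem A.3** *Let $\mathcal L$ be sectorial in a Banach space $\mathcal X$, and let $\mathcal Y$ be a fractional power space of exponent less than one. Suppose the spectrum consists of finitely many simple eigenvalues on the imaginary axis and a part in $\{\operatorname{Re}\lambda\le-c\}$, with $c>0$. Fix a ball in $\mathcal Y$, and let $\mathcal N:\mathcal Y\to\mathcal X$ have $C^2$ norm $O(\varepsilon)$ on a sufficiently large concentric ball.*

*For small $\vareps$, the equation $y_t=\mathcal Ly+\mathcal N(y)$ has a locally invariant $C^1$ graph over the centre subspace, of $C^1$ norm $O(\varepsilon)$. It passes through $0$ if $\mathcal N(0)=0$. For as long as a solution stays in the first ball, its distance from some solution on the graph is at most $Ce^{-ct/2}$ times its initial distance from the graph.*
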